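\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\title{A short proof that equivariant harmonic maps vary real analytically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\inner}[2]{\langle}{\rangle}{#1, #2}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

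\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Slegers' theorem that non-degenerate equivariant harmonic maps into symmetric spaces of non-compact type are real analytic functions of the representation and of the domain metric. The proof is a computation with matrix valued functions. One linear ordinary differential equation and one instance of the product rule reduce the theorem to the implicit function theorem. The assumption that the representations act freely and properly is not needed.
\end{abstract}

\section{Introduction}

In this article we simplify the proof of a theorem of Slegers \cite{Slegers} on families of equivariant harmonic maps. We fix a closed connected real analytic manifold $M$ with universal cover $\Mt$ and fundamental group $\Gamma$. We also fix the symmetric space $X=G/K$ of a real semisimple Lie group $G$ that has no compact factors. Given a representation $\rho\colon\Gamma\to G$, a map $f\colon\Mt\to X$ is $\rho$-equivariant if
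\[
f(\gamma m)=\rho(\gamma)\cdot f(m)\qquad(\gamma\in\Gamma,\ m\in\Mt).
\]
Corlette \cite{Corlette} found a harmonic map of this kind for every reductive $\rho$ and every metric on $M$.

The use of the implicit function theorem to deform harmonic maps goes back to Eells and Lemaire \cite{EellsLemaire}, who varied the metrics. Slegers proved real analytic dependence on the representation by turning a family of representations into a family of metrics on an open subset of one quotient of $X$. For this the family has to act freely and properly. His argument uses real analytic approximation of vector fields, the flows of these fields, an analytic $\Omega$-lemma for manifolds of maps and jets, and Sunada's description of the space of harmonic maps \cite{Sunada}.

Other results on this question use flat bundles and Higgs bundles. Spinaci \cite{Spinaci} proved a continuity statement and determined the first order deformations. To\v{s}i\'c \cite[Theorem 4.7]{Tosic} proved smooth dependence for irreducible representations of surface groups in $\GL(n,\mathbb{C})$. Real analyticity in families is proved for the non-abelian Hodge correspondence in \cite[Theorem 4.23]{CTW} and \cite[Theorem B.1]{HSYZ}, and for harmonic metrics on stable Higgs bundles in \cite{AzamRayan}. The arguments of \cite{Tosic,HSYZ,AzamRayan} are the closest to ours. They apply the implicit function theorem to Hermitian metrics on a fixed vector bundle over a surface or a K\"ahler manifold, while the connection or the Higgs field varies.

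We prove Slegers' theorem for all $M$ and $G$, without the freeness and properness assumption (Theorem \ref{thm:main}). We keep the implicit function theorem, but use none of the other tools from \cite{Slegers} listed above. Nor do we need families of connections, their decomposition with respect to a metric, or any curvature formula. Instead we view $X$ as a set of matrices and make two computations. The first (Proposition \ref{prop:gauge}) produces a matrix function that turns $\rho_0$-equivariant maps into $\rho_t$-equivariant maps. It needs to be analytic in $t$ only, so it can be written down with a partition of unity. The second (Lemma \ref{lem:identity}) is a one-line identity. It shows that the linearised equation is elliptic, self-adjoint and injective, and it also gives uniqueness of the harmonic maps. Analyticity is immediate because all formulas take place in a Banach algebra.

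Both computations have classical origins. The first is a linear form of the Ehresmann argument used in \cite{Slegers}, combined with the usual way of writing a cocycle as a coboundary by averaging. The second is a matrix form of the convexity behind \cite{Donaldson,Corlette}, and of the identification of the Jacobi operator with the Laplacian of a flat bundle \cite[Section 1]{Spinaci}. Our contribution is to reduce the whole theorem to these two steps.

\section{Statement of the results}

We recall the definitions from \cite{Slegers} and state the three standard theorems on which the proof relies.

\subsection{Harmonic maps}

Let $g$ be a metric on $M$, lifted to $\Mt$. A $C^2$ map $f\colon(\Mt,g)\to X$ is harmonic if its tension field $\trace_g\nabla df$ is zero. A representation is reductive if its image has reductive Zariski closure. We use the following existence theorem for a single representation and a single metric.

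\begin{proposition}[\cite{Corlette}]\label{prop:corlette}
If $\rho\colon\Gamma\to G$ is reductive, then there is a smooth $\rho$-equivariant harmonic map $(\Mt,g)\to X$.
\end{proposition}

\subsection{Families of representations and metrics}

Let $D_\epsilon=\{t\in\R^n : |t|<\epsilon\}$. Representations $\rho_t\colon\Gamma\to G$, indexed by $t\in D_\epsilon$, form a real analytic family if each map $t\mapsto\rho_t(\gamma)$ is real analytic. Riemannian metrics $g_t$ on $M$ form a real analytic family if $g_t(m)$ is real analytic in $(m,t)\in M\times D_\epsilon$.

\subsection{Mapping spaces}

Let $k\in\N$ and $0<\alpha<1$. The space $C^{k,\alpha}(\Mt,X)$ carries the topology of $C^{k,\alpha}$ convergence on compact sets. Fix a bounded domain $\Omega\subset\Mt$ that contains a fundamental domain, and let $o=K\in X$ be the base point. As in \cite{Slegers}, we write $C^{k,\alpha}_b(\Omega,X)$ for the set of maps $f\colon\Omega\to X$ such that $\exp_o^{-1}\circ f$ has finite $C^{k,\alpha}$ norm. Its analytic structure is given by the global chart $f\mapsto\exp_o^{-1}\circ f$.

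A map between open subsets of Banach spaces is real analytic if it is locally the sum of a norm convergent power series. Compositions of such maps are real analytic. A real analytic map with values in a closed subspace is real analytic as a map into that subspace.

\begin{proposition}[Implicit function theorem, \cite{Whittlesey}]\label{prop:ift}
Let $Y,Z$ be Banach spaces and let $T\colon D_\epsilon\times Y\to Z$ be real analytic. Suppose that $T(0,0)=0$ and that the derivative of $T(0,\cdot)$ at $0$ is an isomorphism. Then for some $\delta\in(0,\epsilon)$ there is a real analytic map $D_\delta\to Y$, $t\mapsto\xi_t$, with $\xi_0=0$ and $T(t,\xi_t)=0$.
\end{proposition}

\begin{proposition}[Fredholm alternative, see {\cite[Section 1.5]{Joyce}}]\label{prop:fredholm}
Let $L$ be a formally self-adjoint linear elliptic operator of order two, with smooth coefficients, on a Euclidean vector bundle $E$ over a closed Riemannian manifold. If $L\colon C^{k+2,\alpha}(E)\to C^{k,\alpha}(E)$ is injective, then it is an isomorphism.
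\end{proposition}

\subsection{Main result}

The following statement contains \cite[Theorem 2.7]{Slegers}, where it is assumed in addition that $\Gamma$ acts freely and properly on $X\times D_\epsilon$.

\begin{theorem}\label{thm:main}
Consider real analytic families $(g_t)_{t\in D_\epsilon}$ of metrics on $M$ and $(\rho_t)_{t\in D_\epsilon}$ of representations $\Gamma\to G$. Assume that $\rho_0$ is reductive and that the centraliser $Z_G(\im\rho_0)$ has no semisimple element other than the identity. Given $k\in\N$ and $0<\alpha<1$, there is a $\delta\in(0,\epsilon)$ such that:
\begin{enumerate}[label=\roman*.]
\item For each $t\in D_\delta$ there is exactly one $\rho_t$-equivariant harmonic map $F(t)\colon(\Mt,g_t)\to X$.
\item The map $F\colon D_\delta\to C^{k,\alpha}(\Mt,X)$ is continuous, and the map $F(\cdot)|_\Omega\colon D_\delta\to C^{k,\alpha}_b(\Omega,X)$ is real analytic.
\end{enumerate}
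\end{theorem}

The families obtained from the theorem around different parameters agree on overlaps, by uniqueness. This gives a global statement.

\begin{corollary}
If every $\rho_t$ satisfies the assumptions made on $\rho_0$, then the conclusions of Theorem \ref{thm:main} hold on all of $D_\epsilon$.
\end{corollary}

\section{Proof of the main result}

The equivariance condition changes with $t$, whereas the implicit function theorem requires fixed Banach spaces. We will therefore look for $F(t)$ in the form $(u_te^{\xi/2})\cdot f$. Here $f$ is the harmonic map at $t=0$, the function $u_t\colon\Mt\to G$ corrects the equivariance, and the unknown $\xi$ lies in a fixed space.

We begin by writing everything in terms of matrices. Let $\fg=\mathfrak{k}\oplus\fp$ be the Cartan decomposition at $o$. In a suitable basis of $\fg$ the elements of $\Ad K$ are orthogonal and those of $\ad\fp$ are symmetric, and $\xi\mapsto\exp(\xi)K$ is a diffeomorphism $\fp\to X$ (see \cite[Chapter VI]{Helgason}). The action on $X$ factors through $\Ad$. So from now on $G$, $\fg$ and $\rho_t$ stand for their adjoint images in the algebra $\Mat$ of real square matrices of size $\dim\fg$. The map $aK\mapsto aa^\top$ identifies $X$ with the submanifold $e^{\fp}$ of the positive definite symmetric matrices. Then $o=1$ and the action is $a\cdot x=axa^\top$.

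For $x=aa^\top$ with $a\in G$ put $\fp_x=a\fp a^{-1}$. For $b\in G$ and $\xi\in\fp_x$ we have
\begin{equation}\label{eq:model}
\fp_{b\cdot x}=b\,\fp_x b^{-1},\qquad \xi x=x\xi^\top,\qquad e^{\xi/2}\cdot x=e^{\xi}x .
\end{equation}
The tangent space $T_xX$ is $\fp_x\,x$, and the geodesics through $x$ are the curves $s\mapsto e^{s\xi}x$ with $\xi\in\fp_x$. Every $y\in X$ equals $e^\xi x$ for a unique $\xi\in\fp_x$, namely $\xi=\log(yx^{-1})$. In particular $\exp_o^{-1}=\log$. The formula
\[
\inner{P}{Q}_x=\tr(PxQ^\top x^{-1})=\tr\big((a^{-1}Pa)(a^{-1}Qa)^\top\big)
\]
defines an inner product on $\Mat$, which equals $\tr(PQ)$ on $\fp_x$.

The assumption on the centraliser will be used only through its consequence
\begin{equation}\label{eq:nondeg}
\text{if $x\in X$ and $\xi\in\fp_x$ commutes with $\rho_0(\Gamma)$, then $\xi=0$.}
\end{equation}
Indeed, the exponential of such a $\xi\neq0$ in the original group would be a non-trivial transvection, hence a semisimple element, centralising $\im\rho_0$.

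The geodesics satisfy $\ddot x=\dot x x^{-1}\dot x$, so the inclusion $X\to\Mat$ has Hessian $V\mapsto Vx^{-1}V$ at $x$. Write $\Delta_g=\Div_g d$, acting entrywise. By the chain rule, the tension field of $f\colon(\Mt,g)\to X$ is
\[
\Delta_g f-\trace_g(df\,f^{-1}df)=\tau_g(f)\,f,\quad\text{where}\quad \tau_g(f):=\Div_g(df\,f^{-1}).
\]
Thus $\tau_g(f)(m)\in\fp_{f(m)}$, and $f$ is harmonic if and only if $\tau_g(f)=0$.

If $f$ is $\rho$-equivariant, a \emph{field along $f$} is a function $\xi\colon\Mt\to\fg$ with
\[
\xi(m)\in\fp_{f(m)},\qquad \xi(\gamma m)=\rho(\gamma)\xi(m)\rho(\gamma)^{-1}.
\]
An example is $\tau_g(f)$. The fields along $f$ are the sections of a vector bundle over $M$ with fibre metric $\tr(\xi\eta)$.

Finally, let $B\subset\Mt$ be any compact domain with smooth boundary whose interior contains $\overline\Omega$. Let $\cA^l$ be the Banach algebra $C^{l,\alpha}(B,\Mat)$, with a submultiplicative norm. All analyticity statements will follow from two elementary facts.
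\begin{enumerate}[label=(\alph*)]
\item\label{fact:algebra} Multiplication, inversion and $\exp$ are real analytic in any unital Banach algebra. In $\cA^l$ so is $\log$ near a function $h$ with positive definite values. To see this, expand the resolvent in $\log h=\frac1{2\pi i}\oint\log z\,(z-h)^{-1}dz$ in a geometric series. The contour is a circle in the right half plane enclosing all eigenvalues of all $h(m)$, $m\in B$.
\item\label{fact:cauchy} Suppose that $\phi(y,t)$ is real analytic in $(y,t)$. Then its Taylor series in $t$ converges, together with any given number of $y$-derivatives, uniformly for $y$ in a compact set and $t$ near the point of expansion. This is Cauchy's estimate for local holomorphic extensions of $\phi$.
\end{enumerate}

We now construct the functions $u_t$.

\begin{proposition}\label{prop:gauge}
There are smooth maps $u_t\colon\Mt\to G$, for $t\in D_\epsilon$, with the following properties:
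\begin{enumerate}[label=\roman*.]
\item $u_0=1$.
\item $u_t(\gamma m)=\rho_t(\gamma)\,u_t(m)\,\rho_0(\gamma)^{-1}$ for all $\gamma\in\Gamma$ and $m\in\Mt$.
\item The map $D_\epsilon\to\cA^l$, $t\mapsto u_t|_B$, is real analytic for all $l$ and $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $M$ is compact, there is a $\chi\in C_c^\infty(\Mt)$ with $\sum_{\beta\in\Gamma}\chi(\beta^{-1}m)=1$ for all $m$. Fix $t$, and for $s\in[0,1]$ define elements of $\fg$ by
\[
z_\gamma(s)=\big(\partial_s\rho_{st}(\gamma)\big)\rho_{st}(\gamma)^{-1},\qquad
c_t(s,m)=\sum_{\beta\in\Gamma}\chi(\beta^{-1}m)\,z_\beta(s).
\]
Let $w(s,m)$ solve the linear equation
\[
\partial_s w=c_t\,w,\qquad w(0,m)=1,
\]
and put $u_t=w(1,\cdot)$. This map is smooth, and it takes values in $G$ because $c_t$ takes values in $\fg$. Since $c_0=0$ we have $u_0=1$.

The product rule gives $z_{\gamma\beta}=z_\gamma+\rho_{st}(\gamma)z_\beta\,\rho_{st}(\gamma)^{-1}$. Multiplying by $\chi(\beta^{-1}m)$ and summing over $\beta$ we get
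\[
c_t(s,\gamma m)=z_\gamma(s)+\rho_{st}(\gamma)\,c_t(s,m)\,\rho_{st}(\gamma)^{-1}.
\]
Hence $w(s,\gamma m)$ and $\rho_{st}(\gamma)w(s,m)\rho_0(\gamma)^{-1}$ solve the same initial value problem. This proves (ii).

On $B$ the sum defining $c_t$ is finite, so $t\mapsto c_t\in C^0([0,1],\cA^l)$ is real analytic by \ref{fact:cauchy}. On this space define $(V_ty)(s)=\int_0^s c_t(r)y(r)\,dr$. Then $\norm{V_t^j}\le\norm{c_t}^j/j!$, so $\id-V_t$ is invertible and $w=(\id-V_t)^{-1}1$. Now (iii) follows from \ref{fact:algebra}.
\end{proof}

The other ingredient is the derivative of $\tau_g$ along geodesics.

\begin{lemma}\label{lem:identity}
Let $f\colon\Mt\to X$ be a $\rho$-equivariant $C^2$ map, let $\xi,\eta$ be $C^2$ fields along $f$, and put $f_s=e^{s\xi}f$. Then
\begin{align}
\partial_s\tau_g(f_s)&=\Div_g\big(f_s\,d\xi^\top f_s^{-1}\big),\label{eq:pointwise}\\
\int_M\tr\big(\eta\,\partial_s\tau_g(f_s)\big)\vol_g&=-\int_M\inner{d\eta}{d\xi}_{f_s}\vol_g,\label{eq:integral}
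\end{align}
where the one-forms are paired using $g$.
\end{lemma}

\begin{proof}
By \eqref{eq:model} we have $\partial_sf_s=f_s\xi^\top$. Therefore
\[
\partial_s(df_s\,f_s^{-1})=d(f_s\xi^\top)f_s^{-1}-df_s\,\xi^\top f_s^{-1}=f_s\,d\xi^\top f_s^{-1},
\]
which gives \eqref{eq:pointwise}. The one-form $\tr(\eta f_s\,d\xi^\top f_s^{-1})$ is $\Gamma$-invariant, so its divergence has integral zero over $M$. This is \eqref{eq:integral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\colon(\Mt,g_0)\to X$ be a smooth $\rho_0$-equivariant harmonic map, as provided by Proposition \ref{prop:corlette}. Let $\cE^l$ be the Banach space of $C^{l,\alpha}$ fields along $f$. Since $B$ is compact and its interior projects onto $M$, restriction identifies $\cE^l$ with a closed subspace of $\cA^l$. For $t\in D_\epsilon$ and $\xi\in\cE^{k+2}$ put
\[
v=u_te^{\xi/2},\qquad T(t,\xi)=v^{-1}\,\tau_{g_t}(v\cdot f)\,v .
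\]
The function $v$ takes values in $G$ and satisfies $v(\gamma m)=\rho_t(\gamma)v(m)\rho_0(\gamma)^{-1}$. So $v\cdot f=vfv^\top$ is a $\rho_t$-equivariant map to $X$, and it is harmonic for $g_t$ exactly when $T(t,\xi)=0$. By \eqref{eq:model}, conjugation by $v^{-1}$ takes fields along $v\cdot f$ to fields along $f$. Thus we have a map
\[
T\colon D_\epsilon\times\cE^{k+2}\to\cE^k,\qquad T(0,0)=0 .
\]

The coefficients of $\Div_{g_t}$ are real analytic in $(m,t)$. By \ref{fact:cauchy}, it is therefore a real analytic family of bounded operators from $C^{k+1,\alpha}$ one-forms on $B$ to $C^{k,\alpha}$ functions on $B$. The map $T$ is built from this family, from $u_t$ and from bounded linear maps by taking products, inverses and exponentials. So $T$ is real analytic, by \ref{fact:algebra} and Proposition \ref{prop:gauge}.

We have $T(0,s\xi)=e^{-s\xi/2}\tau_{g_0}(e^{s\xi}f)e^{s\xi/2}$ and $\tau_{g_0}(f)=0$. By Lemma \ref{lem:identity}, the derivative $L$ of $T(0,\cdot)$ at $0$ therefore satisfies
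\[
L\xi=\Div_{g_0}(f\,d\xi^\top f^{-1}),\qquad
\int_M\tr(\eta\,L\xi)\vol_{g_0}=-\int_M\inner{d\eta}{d\xi}_f\vol_{g_0}.
\]
Since $f\xi^\top f^{-1}=\xi$, the first formula shows that $L$ has the principal symbol of $\Delta_{g_0}$, so it is elliptic. The second shows that $L$ is formally self-adjoint and that $L\xi=0$ implies $d\xi=0$. A constant field along $f$ commutes with $\rho_0(\Gamma)$, so it is zero by \eqref{eq:nondeg}. Hence $L$ is an isomorphism by Proposition \ref{prop:fredholm}.

Proposition \ref{prop:ift} now gives a real analytic map $D_\delta\to\cE^{k+2}$, $t\mapsto\xi_t$, with $\xi_0=0$, such that
\[
F(t)=(u_te^{\xi_t/2})\cdot f=u_t\,e^{\xi_t}f\,u_t^\top
\]
is a $\rho_t$-equivariant harmonic map $(\Mt,g_t)\to X$. By \ref{fact:algebra}, the restriction of $\exp_o^{-1}\circ F(t)=\log F(t)$ to $B$ depends real analytically on $t$ as an element of $\cA^{k+2}$. Restricting further to $\Omega$ proves the analyticity in (ii). Since $T$ does not depend on $B$, and $B$ can be chosen to contain any compact set, the continuity follows as well.

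It remains to prove uniqueness, after decreasing $\delta$. Suppose that $h\neq F(t)$ is another $\rho_t$-equivariant harmonic map $(\Mt,g_t)\to X$. Then $h=e^\eta F(t)$, where $\eta=\log(hF(t)^{-1})$ is a non-zero $C^2$ field along $F(t)$. Integrating \eqref{eq:integral} over $s\in[0,1]$ gives
\begin{align*}
0&=\int_M\tr\Big(\eta\,\big(\tau_{g_t}(h)-\tau_{g_t}(F(t))\big)\Big)\vol_{g_t}\\
&=-\int_0^1\!\!\int_M\inner{d\eta}{d\eta}_{e^{s\eta}F(t)}\vol_{g_t}\,ds .
\end{align*}
So $\eta$ is constant. Fixing a point $m_0\in\Mt$ and rescaling $\eta$, we obtain a matrix of Euclidean norm one in $\fp_{F(t)(m_0)}$ that commutes with $\rho_t(\Gamma)$. If this happened for a sequence $t_j\to0$, then a subsequence of these matrices would converge to a non-zero element of $\fp_{f(m_0)}$ commuting with $\rho_0(\Gamma)$. This contradicts \eqref{eq:nondeg}, so (i) holds for small $\delta$.
\end{proof}

\begin{thebibliography}{HSYZ26}

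\bibitem[AR26]{AzamRayan}
M.~Azam and S.~Rayan.
Diffeological non-Abelian Hodge theory: relative harmonic metrics and deformation theory.
arXiv:2607.18989, 2026.

\bibitem[Cor88]{Corlette}
K.~Corlette.
Flat $G$-bundles with canonical metrics.
\emph{J. Differential Geom.}, 28:361--382, 1988.

\bibitem[CTW25]{CTW}
B.~Collier, J.~Toulisse and R.~Wentworth.
Higgs bundle, isomonodromic leaves and minimal surfaces.
arXiv:2512.07152, 2025.

\bibitem[Don87]{Donaldson}
S.~K. Donaldson.
Twisted harmonic maps and the self-duality equations.
\emph{Proc. London Math. Soc. (3)}, 55:127--131, 1987.

\bibitem[EL81]{EellsLemaire}
J.~Eells and L.~Lemaire.
Deformations of metrics and associated harmonic maps.
\emph{Proc. Indian Acad. Sci. Math. Sci.}, 90:33--45, 1981.

\bibitem[Hel78]{Helgason}
S.~Helgason.
\emph{Differential Geometry, Lie Groups, and Symmetric Spaces}.
Academic Press, 1978.

\bibitem[HSYZ26]{HSYZ}
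T.~Hu, R.~Sun, J.~Yang and K.~Zuo.
Isomonodromic deformations of Higgs bundles and characterization of the non-abelian Noether--Lefschetz locus.
arXiv:2606.18768, 2026.

\bibitem[Joy00]{Joyce}
D.~D. Joyce.
\emph{Compact Manifolds with Special Holonomy}.
Oxford University Press, 2000.

\bibitem[Sle20]{Slegers}
I.~Slegers.
Equivariant harmonic maps depend real analytically on the representation.
arXiv:2007.14291, 2020.

\bibitem[Spi13]{Spinaci}
M.~Spinaci.
Deformations of twisted harmonic maps and variation of the energy.
arXiv:1310.7694, 2013.

\bibitem[Sun79]{Sunada}
T.~Sunada.
Rigidity of certain harmonic mappings.
\emph{Invent. Math.}, 51:297--307, 1979.

\bibitem[To\v{s}23]{Tosic}
O.~To\v{s}i\'c.
Non-strict plurisubharmonicity of energy on Teichm\"uller space.
arXiv:2305.05626, 2023.

\bibitem[Whi65]{Whittlesey}
E.~F. Whittlesey.
Analytic functions in Banach spaces.
\emph{Proc. Amer. Math. Soc.}, 16:1077--1083, 1965.

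\end{thebibliography}

\end{document}
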